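\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\vc}[1]{{\mathbf{#1}}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A nonlinear Shepp--Olkin \\ maximum entropy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Toss $n$ coins and count the heads. Shepp and Olkin, and independently Mateev, showed that the count has the largest Shannon entropy when every coin is fair. We prove that the fair count is optimal in a much larger class: all integer-valued functions of $n$ independent random variables, on arbitrary spaces, in which no single variable can change the value by more than $1$. Sums of fair coins are the only maximizers. This is an exact bounded differences inequality for entropy, valid for every $n$. The proof compares such a function with a Bernoulli sum having random parameters, and then uses a monotonicity property of the binomial distribution interpolated by the Gamma function. We discuss consequences for continuous random variables and for biased coins.
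\end{abstract}

\section{Introduction and notation}

For $\vc{p} = (p_1, \ldots, p_n) \in [0,1]^n$, let $S_{\vc{p}} = B_1 + \ldots + B_n$, where the $B_i \sim$ Bernoulli$(p_i)$ are independent. We write $H$ for Shannon entropy with natural logarithms, and set
$$ H(\vc{p}) = H(S_{\vc{p}}), \qquad H_n = H(\Bin(n,1/2)). $$
Shepp and Olkin \cite{shepp} and Mateev \cite{mateev} proved that $H(\vc{p}) \leq H_n$. We will show that this bound needs neither two-valued inputs nor the operation of addition. It follows from the bounded differences condition used in concentration of measure \cite{mcdiarmid}.

\begin{definition} \label{def:unit}
Let $X_1, \ldots, X_n$ be independent random variables with values in arbitrary measurable spaces. A real measurable function $F = F(X_1, \ldots, X_n)$ has \emph{unit differences} if $|F(x) - F(x')| \leq 1$ whenever $x$ and $x'$ differ in only one coordinate.
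\end{definition}

\begin{theorem}[Nonlinear Shepp--Olkin theorem] \label{thm:main}
If $F(X_1, \ldots, X_n)$ is integer-valued and has unit differences, then
$$ H(F) \leq H_n. $$
Equality holds if and only if $F = c + \sum_{i=1}^n \mathbf{1}\{X_i \in A_i\}$ almost surely, for an integer $c$ and sets $A_i$ with $\pr(X_i \in A_i) = 1/2$.
\end{theorem}

Examples include the number of distinct values in an independent sample, the length of its longest increasing subsequence, and the chromatic number of a random graph on $n+1$ vertices with independent edges. Another is $\lfloor X_1 + \ldots + X_n \rfloor$ with $X_i \in [0,1]$. In that case the theorem says that the sum capacity of the quantized $n$-user adder channel is exactly $H_n$, and that binary inputs achieve it.

Earlier work in this area has concentrated on sums and on log-concave distributions. Karlin and Rinott \cite{karlin} and Harremo\"es \cite{harremoes} extended the maximum entropy property, and Yu \cite{yu1} proved it in the class of distributions that are ultra log-concave of order $n$. Hillion and Johnson proved two conjectures from \cite{shepp}: that $H(\vc{p})$ is concave \cite{hj1}, and that it is non-decreasing on $[0,1/2]^n$ \cite{hj2}. The corresponding concavity problem for R\'enyi and Tsallis entropies is treated by Wang \cite{wang}. Sums of variables taking more than two values are studied in \cite{kov1,kov2,ordentlich,yu2}, and we return to them in Section \ref{sec:ext}.

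For nonlinear functions, Bentkus \cite{bentkus} compared tail probabilities with those of the simple random walk. For entropy we know only of bounds that go through the variance. The Efron--Stein inequality \cite{efron} gives $\Var F \leq n/4$, and then Massey's inequality \cite{massey} gives $H(F) \leq \frac{1}{2} \log (2 \pi e (n/4 + 1/12))$. This bound is asymptotically correct, but it is never attained and does not identify the maximizer.

Two natural approaches to Theorem \ref{thm:main} fail. The first is majorization: the largest mass of $\Bin(2,1/3)$ is $4/9$, which is smaller than that of $\Bin(2,1/2)$. The second is the convex order, where $U \leq_{cx} V$ means that $\E \phi(U) \leq \E \phi(V)$ for all convex $\phi$. If $U \leq_{cx} V$ are integer-valued and $V$ is log-concave, then $H(U) \leq H(V)$ (see Yu \cite{yu3}). However, $F$ need not be dominated by any translate of any $S_{\vc{p}}$, even when its entropy is very close to the maximum.

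\begin{example} \label{ex:hard}
Let each $X_i$ take the values $0,1,2$ with probabilities $\eta, 1/2-\eta, 1/2$, and put
$$ F = \min \big( 1 + \#\{i : X_i = 2\}, \; \#\{i : X_i \geq 1\} \big). $$
Then $F$ has unit differences and takes both of the values $0$ and $n$. As $\eta \to 0$, its law tends to that of $\min(1 + \Bin(n,1/2), n)$. This limit has mean $n/2 + 1 - 2^{-n}$, variance at least $n/4 - n2^{-n}$, and entropy $H_n - O(n2^{-n})$.

If $F - \E F \leq_{cx} S_{\vc{p}} - \E S_{\vc{p}}$, then comparing ranges gives $\E S_{\vc{p}} = \E F$. Hence $\Var F \leq \Var S_{\vc{p}} \leq n/4 - (\E F - n/2)^2/n$, which is false for large $n$ and sufficiently small $\eta$.
\end{example}

Our starting point is that $F$ is always dominated by a \emph{mixture} of translated Bernoulli sums, all with the same mean as $F$. We prove this in Section \ref{sec:compare}. In Section \ref{sec:proof} we construct a single convex function that bounds the entropy for every such mixture.

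\section{Convex comparison and random parameters} \label{sec:compare}

In this section $F$ has unit differences but need not be integer-valued. Its values lie in an interval of length $n$, so all the expectations below are finite.

\begin{definition} \label{def:alpha}
For $i = 1, \ldots, n$, let
$$ d_i = \E(F \mid X_1, \ldots, X_i) - \E(F \mid X_1, \ldots, X_{i-1}), $$
so that $|d_i| \leq 1$, and let $\alpha_i \in [0,1)$ be the fractional part of $-d_i$. For a convex function $\phi : \re \to \re$, define
$$ \Lambda_\phi(\vc{p}) = \E \phi( S_{\vc{p}} - \E S_{\vc{p}}). $$
\end{definition}

Write $F_x = F(x, X_2, \ldots, X_n)$ and $d(x) = \E F_x - \E F$. We can correct the mean of $F_x$ by moving it one unit in the appropriate direction with probability $|d(x)|$. This correction can only spread out the overall distribution:

\begin{lemma} \label{lem:swap}
For every convex $\phi : \re \to \re$,
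\begin{equation} \label{eq:swap}
\E \phi(F) \leq \E \big[ (1 - |d_1|) \, \phi(F) + |d_1| \, \phi(F - \sgn d_1) \big].
\end{equation}
\end{lemma}
\begin{proof}
Set
$$ a^+(x) = \E[\phi(F_x+1) - \phi(F_x)], \qquad a^-(x) = \E[\phi(F_x) - \phi(F_x-1)]. $$
For any $x, x'$ we have $F_{x'} - 1 \leq F_x$. Since $y \mapsto \phi(y+1) - \phi(y)$ is non-decreasing, it follows that $a^-(x') \leq a^+(x)$. Hence there is a constant $\lambda$ with $a^- \leq \lambda \leq a^+$ everywhere. The right side of \eqref{eq:swap} minus the left side equals
$$ \E \big[ \max(-d_1,0) \, a^+(X_1) - \max(d_1,0) \, a^-(X_1) \big] \geq - \lambda \, \E d_1 = 0. \qedhere $$
\end{proof}

\begin{proposition} \label{prop:compare}
For every convex $\phi : \re \to \re$,
\begin{equation} \label{eq:compare}
\E \phi(F - \E F) \leq \E \Lambda_\phi(\alpha_1, \ldots, \alpha_n).
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Apply Lemma \ref{lem:swap} to $F - \E F$. Given $X_1 = x$, the right side of \eqref{eq:swap} is then
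$$ \E \phi(F_x - \E F_x + \xi_x), $$
where $\xi_x$ is independent of $F_x$, equals $d(x)$ with probability $1 - |d(x)|$, and equals $d(x) - \sgn d(x)$ otherwise.

Let $\alpha$ be the fractional part of $-d(x)$. If $0 < |d(x)| < 1$, then $\xi_x$ has mean zero and takes the two values $-\alpha$ and $1 - \alpha$. Otherwise $\xi_x = 0$ and $\alpha = 0$. In both cases $\xi_x$ is a centred Bernoulli$(\alpha)$ variable.

The function $F_x$ of $n-1$ variables has unit differences, and its martingale differences are $d_2, \ldots, d_n$ evaluated at $X_1 = x$. We apply the induction hypothesis to $F_x$ and the convex function $y \mapsto \E \phi(y + \xi_x)$, and average over $x$.
\end{proof}

We combine this with a theorem of Hoeffding \cite[Theorem 3]{hoeffding56}. It states that, for convex $\phi$ and $\bar{p} = (p_1 + \ldots + p_n)/n$,
\begin{equation} \label{eq:hoeffding}
\Lambda_\phi(\vc{p}) \leq \Lambda_\phi(\bar{p}, \ldots, \bar{p}),
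\end{equation}
and that if $\phi$ is strictly convex then equality requires $p_1 = \ldots = p_n$. In particular, the largest value of $\E \phi(F - \E F)$ over all functions with unit differences is attained by a binomial variable, with a parameter that depends on $\phi$.

\section{Proof of the nonlinear Shepp--Olkin theorem} \label{sec:proof}

We will take $\phi$ to be minus the logarithm of the $\Bin(n,1/2)$ mass function, centred at its mean. Since $F - \E F$ can lie in any translate of $\Z$, and can leave $[-n/2,n/2]$, this function must be interpolated and extended.

\begin{definition} \label{def:Phi}
Let $T(z) = \log \Gamma(z+1)$ for $z \geq -1/2$, and continue $T$ to $z < -1/2$ by its tangent line at $-1/2$. For $n \geq 1$ define
\begin{align*}
\Phi(x) & = n \log 2 - \log n! + T(n/2 + x) + T(n/2 - x), \\
G(p) & = \Lambda_\Phi(p, \ldots, p).
\end{align*}
\end{definition}

The function $\Phi$ is even and continuously differentiable. It is strictly convex, because $T$ is convex, strictly so on $[-1/2,\infty)$, and at least one of $n/2 \pm x$ is non-negative. Writing $\binom{n}{z} = n!/(\Gamma(z+1) \Gamma(n-z+1))$, we have
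\begin{equation} \label{eq:Phibin}
e^{-\Phi(x)} = 2^{-n} \binom{n}{n/2 + x} \qquad \mbox{for } |x| \leq (n+1)/2.
\end{equation}
It follows that $G(1/2) = H_n$, and evenness gives $G(1-p) = G(p)$.

We need two properties of $\Phi$. The first says that translation cannot create mass.

\begin{lemma} \label{lem:mass}
For every real $\mu$ and every set $K$ of at most $n+1$ integers,
$$ \sum_{k \in K} e^{-\Phi(k - \mu)} \leq 1. $$
\end{lemma}
\begin{proof} See Appendix \ref{sec:masspf}. \end{proof}

The second is an analogue of the monotonicity theorem of \cite{hj2}. Here a biased binomial is measured against a translate of the fair one, rather than against itself.

\begin{proposition} \label{prop:mono}
For every $n \geq 1$, the function $G$ is strictly increasing on $[0,1/2]$.
\end{proposition}
\begin{proof} See Appendix \ref{sec:monopf}. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
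The variable $F$ takes at most $n+1$ values. By Lemma \ref{lem:mass}, the function $k \mapsto e^{-\Phi(k - \E F)}$ has total mass at most $1$ on these values. We use in turn the non-negativity of relative entropy, Proposition \ref{prop:compare}, inequality \eqref{eq:hoeffding} and Proposition \ref{prop:mono}. With $\bar{\alpha} = (\alpha_1 + \ldots + \alpha_n)/n$, they give
\begin{equation} \label{eq:chain}
H(F) \leq \E \Phi(F - \E F) \leq \E \Lambda_\Phi(\alpha_1, \ldots, \alpha_n) \leq \E G(\bar{\alpha}) \leq G(1/2) = H_n.
\end{equation}

Suppose that $H(F) = H_n$. Equality in the last two inequalities of \eqref{eq:chain} forces $\alpha_1 = \ldots = \alpha_n = 1/2$ almost surely. Thus $d_i = \pm 1/2$, and $\Var F = \sum_i \E d_i^2 = n/4$.

Let $F = \sum_{I \subseteq \{1, \ldots, n\}} F_I$ be the orthogonal decomposition of \cite{efron}, in which $F_I$ depends only on $(X_i)_{i \in I}$ and has mean zero in each of these variables. Since $F$ has unit differences,
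$$ \sum_{I} |I| \, \E F_I^2 = \sum_{i=1}^n \E \Var(F \mid X_j, \, j \neq i) \leq \frac{n}{4} = \sum_{I \neq \emptyset} \E F_I^2. $$
Hence $F_I = 0$ whenever $|I| \geq 2$, and so $d_i = F_{\{i\}}$ is a function of $X_i$ alone. It has mean zero and values $\pm 1/2$, so $F$ has the stated form. The converse is clear.
\end{proof}

\begin{remark}
The bound also holds for some dependent inputs. Suppose that the $X_i$ take finitely many values. Suppose also that, whenever two possible histories $(x_1, \ldots, x_i)$ differ only in their last entry, the two conditional laws of $F$ can be coupled to differ by at most $1$. These couplings are all that the proofs of Lemma \ref{lem:swap} and Proposition \ref{prop:compare} use, and by induction they confine $F$ to an interval of length $n$. So \eqref{eq:chain} holds for integer-valued $F$. For example, an integer statistic of a uniform permutation of $n+1$ letters, which changes by at most $1$ under each transposition, has entropy at most $H_n$.
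\end{remark}

\section{Continuous variables and biased coins} \label{sec:ext}

We first drop the assumption of integer values. Write $h$ for differential entropy.

\begin{corollary} \label{cor:cts}
Let $F(X_1, \ldots, X_n)$ have unit differences.
\begin{enumerate}
\item If $U$ is uniform on $[0,1]$ and independent of $F$, then $h(F+U) \leq H_n$, with equality for a sum of fair coins.
\item If $F$ has a density, then $h(F) \leq H_n$.
\item If $rF$ is integer-valued for an integer $r \geq 1$, then $H(F) \leq H_n + \log r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Rounding up or down preserves unit differences. For $k \in \Z$ and $\theta \in [0,1)$, the density of $F+U$ at $k + \theta$ is $\pr( \lceil F - \theta \rceil = k)$. Hence
$$ h(F+U) = \int_0^1 H(\lceil F - \theta \rceil) \, d\theta \leq H_n. $$
For the other two parts we condition on $\lfloor F \rfloor$, which has entropy at most $H_n$. Given $\lfloor F \rfloor$, the variable $F$ lies in a unit interval, or in a set of $r$ points respectively.
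\end{proof}

In parts 2 and 3, $H_n$ cannot be replaced by anything smaller than $H_{n-1}$, as we see by adding a uniform variable to $n-1$ fair coins. For the sum of independent $X_i \in [0,1]$, a conjecture recorded by Ordentlich \cite{ordentlich} says that $h(X_1 + \ldots + X_n) \leq H_{n-1}$. It is known for symmetric summands \cite{ordentlich,yu2}. Kova\v{c}evi\'c formulated a version for finite alphabets \cite{kov1} and proved it for ternary variables \cite{kov2}. We do not settle these conjectures. Part 1 gives the conjectured value when one summand is uniform, even if the other variables enter nonlinearly, while part 2 falls short of it by one coin.

Next, suppose that the inputs are coins with prescribed biases. A monotone function of them is dominated by a single translated Bernoulli sum, so a simpler argument applies.

\begin{proposition} \label{prop:coins}
Let $F : \{0,1\}^n \to \Z$ be non-decreasing with unit differences, and let $B_i \sim$ Bernoulli$(p_i)$ be independent. Then $H(F(B_1, \ldots, B_n)) \leq H(\vc{p})$.
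\end{proposition}
\begin{proof}
By continuity we may assume that $0 < p_i < 1$. We begin with a standard contraction argument. We have $F = \tilde{F} + \Delta \cdot (B_1 - p_1)$, where $\tilde{F}$ and $\Delta \in [0,1]$ depend only on $B_2, \ldots, B_n$. The real function $\tilde{F}$ is again non-decreasing with unit differences. For convex $\phi$, the function $t \mapsto \E \phi(y + t(B_1 - p_1))$ is convex and is minimal at $t=0$, so it is non-decreasing for $t \geq 0$. Hence $F \leq_{cx} \tilde{F} + B_1 - p_1$. Iterating gives $F + c \leq_{cx} S_{\vc{p}}$ with $c = \E S_{\vc{p}} - \E F$. In particular $F + c \in [0,n]$.

Let $f$ be the mass function of $S_{\vc{p}}$, and let $\ell$ be the piecewise linear interpolation of $-\log f$ on $[0,n]$. Since $f$ is log-concave, $\ell$ is convex. If $\theta$ is the fractional part of $c$, the total mass of $e^{-\ell}$ on $(\Z + c) \cap [0,n]$ is $1$ when $\theta = 0$. Otherwise, by H\"older's inequality, it is
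$$ \sum_{k=0}^{n-1} f(k)^{1-\theta} f(k+1)^{\theta} \leq 1. $$
Therefore $H(F) \leq \E \ell(F + c) \leq \E \ell(S_{\vc{p}}) = H(\vc{p})$.
\end{proof}

The monotonicity of $F$ is needed here, since $H(B_1 - B_2) > H(B_1 + B_2)$ when $p_1 = p_2 = 1/3$. We end with a conjecture for general inputs.

\begin{conjecture}
Let $F$ be an integer-valued function of independent variables $X_1, \ldots, X_n$. Suppose that each $X_i$ has a state $o_i$ with $\pr(X_i \neq o_i) = p_i \leq 1/2$, and that replacing $x_i$ by $o_i$ always lowers $F(x)$ by $0$ or $1$. Then $H(F) \leq H(\vc{p})$.
\end{conjecture}

For additive $F$ this is the theorem of Hillion and Johnson \cite{hj2}. Proposition \ref{prop:coins} proves it for two-valued inputs, and Theorem \ref{thm:main} proves it when every $p_i$ equals $1/2$.

\appendix

\section{Proof of Proposition \ref{prop:mono}} \label{sec:monopf}

Let $\psi = \Gamma'/\Gamma$. Binet's formula states that for $y > 0$
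\begin{equation} \label{eq:binet}
\omega(y) := \log y - \psi(y) - \frac{1}{2y} = \int_0^\infty L(s) e^{-sy} \, ds,
\end{equation}
where
$$ L(s) = \frac{1}{2} \coth \frac{s}{2} - \frac{1}{s} = \sum_{j \geq 1} \frac{2s}{s^2 + 4 \pi^2 j^2}. $$
Since $0 < L(s) < s/12$, the function $\omega$ is positive and decreasing, and for $0 < y < z$
\begin{equation} \label{eq:omega}
\omega(y) \leq \frac{1}{12y^2}, \qquad \omega(y) - \omega(z) \leq \frac{1}{12 y^2} - \frac{1}{12 z^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Write $p = 1/2 - \epsilon$ and $q = 1/2 + \epsilon$, with $0 < \epsilon < 1/2$. We show that $G'(p) > 0$. Let $J \sim \Bin(n-1,p)$ and $W = J - np$. Differentiating both the binomial weights and the centring gives
$$ \frac{G'(p)}{n} = \E \big[ \Phi(W+1) - \Phi(W) - p \Phi'(W+1) - q \Phi'(W) \big]. $$
Put $Y = 1 + J + n\epsilon$ and $Z = n + 1 - Y$. We treat the two copies of $T$ in $\Phi$ separately. Using $Y \geq 1$ and $\psi(y+1) = \psi(y) + 1/y$, we obtain
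\begin{equation} \label{eq:Gder}
\frac{G'(p)}{n} = \E \left[ \omega(Y) + \frac{\epsilon}{Y} \right] - \E u(Z),
\end{equation}
where
\begin{equation} \label{eq:udef}
u(z) = T(z) - T(z-1) - p T'(z-1) - q T'(z) = \int_0^1 (t - q) T''(z - t) \, dt.
\end{equation}
The same identity for $\psi$ shows that
\begin{equation} \label{eq:uform}
u(z) = \omega(z) - \frac{\epsilon}{z} \qquad \mbox{for } z \geq 1/2.
\end{equation}

\medskip \noindent
\emph{Case 1: $\delta := n \epsilon \leq 1/2$.} Here $Z \geq 1 - \delta \geq 1/2$. Since $1/Y + 1/Z \geq 4/(n+1)$, equations \eqref{eq:Gder} and \eqref{eq:uform} give
\begin{equation} \label{eq:case1}
\frac{G'(p)}{n} \geq \frac{4 \epsilon}{n+1} - \E[\omega(Z) - \omega(Y)].
\end{equation}
Let $N \sim 1 + \Bin(n-1,1/2)$. As $p < 1/2$, the variable $Y$ is stochastically at most $N + \delta$, and $Z = 1 + (n-1-J) - \delta$ is stochastically at least $N - \delta$. Using \eqref{eq:binet} and $\sinh(s\delta) \leq 2 \delta \sinh(s/2)$, we deduce that
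\begin{equation} \label{eq:stoch}
\E[\omega(Z) - \omega(Y)] \leq \E[\omega(N - \delta) - \omega(N + \delta)] \leq 2 \delta \, \E c_N,
\end{equation}
where $c_k = \omega(k - 1/2) - \omega(k + 1/2)$. We claim that
$$ c_k < \frac{3}{2k(k+1)(k+2)} \qquad \mbox{for } k \geq 1. $$
Indeed $c_1 = 4/3 - \log 3 < 1/4$. For $k \geq 2$, \eqref{eq:omega} gives $c_k \leq k/(6(k^2 - 1/4)^2)$, and the claim follows from $k^2(k+1)(k+2) \leq 3k^4 < 9(k^2 - 1/4)^2$.

Absorbing the three factors into the binomial coefficient gives
$$ \E \frac{1}{N(N+1)(N+2)} = \frac{8 P_n}{n(n+1)(n+2)}, \qquad P_n := \pr( \Bin(n+2,1/2) \geq 3). $$
So the right side of \eqref{eq:stoch} is strictly less than
$$ \frac{4\epsilon}{n+1} \cdot \frac{6 P_n}{n+2}. $$
Finally $6P_n \leq n+2$. This is immediate for $n \geq 4$, and for $n \leq 3$ it holds because $P_n \leq 1/2$. By \eqref{eq:case1}, $G'(p) > 0$.

\medskip \noindent
\emph{Case 2: $n\epsilon > 1/2$.} Put $m = (n+1)/2$, so that $\E Y = m + \epsilon$ and $\E Z = m - \epsilon$. By Jensen's inequality, the first expectation in \eqref{eq:Gder} is at least
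$$ \frac{\epsilon}{m + \epsilon} > \frac{1}{2nm + 1} > \frac{1}{4m^2}. $$
It therefore suffices to prove that
\begin{equation} \label{eq:goal}
\E u(Z) \leq \frac{1}{4m^2}.
\end{equation}

We first bound $u$ pointwise. By \eqref{eq:omega} and \eqref{eq:uform},
\begin{equation} \label{eq:uright}
u(z) \leq \frac{1}{12z^2} - \frac{\epsilon}{z} \qquad \mbox{for } z \geq 1/2.
\end{equation}
If $z \leq \epsilon$, then $T''(z-t) = 0$ for $t > q$, so $u(z) \leq 0$ by \eqref{eq:udef}. If $\epsilon < z < 1/2$, then $T''(z-1) = 0$. Since $T''$ is decreasing on $(-1/2,\infty)$, in this range
$$ u'(z) = \int_{-1/2}^z T''(y) \, dy - q T''(z) \geq (z - \epsilon) T''(z) \geq 0. $$
Together these show that
\begin{equation} \label{eq:uleft}
u(z) \leq \max(0, u(1/2)) \qquad \mbox{for } z \leq 1/2.
\end{equation}

If $\epsilon \geq 1/6$, then \eqref{eq:uright} and \eqref{eq:uleft} give $u \leq 0$ everywhere, and \eqref{eq:goal} holds.

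Otherwise $1/(2n) < \epsilon < 1/6$, which implies $n \geq 4$ and $m \geq 5/2$. By \eqref{eq:uright} we have $u(z) \leq 0$ for $z \geq n/6$, and in particular for $z \geq m/2$. On $[1/2, m/2]$ we have $e^{2z} u(z) \leq e^{2z}/(12z^2)$, and this convex function is largest at an endpoint. With \eqref{eq:uleft}, we conclude that for all real $z$
$$ u(z) \leq \max \left( \frac{e}{3}, \frac{e^m}{3m^2} \right) e^{-2z}. $$
The variable $Z$ is a constant plus a sum of $n-1$ independent Bernoulli variables. Hoeffding's lemma \cite{hoeffding63}, which gives $\E e^{s(B - \E B)} \leq e^{s^2/8}$ for each of them, shows that
$$ \E e^{-2Z} \leq \exp \left( -2(m - \epsilon) + \frac{n-1}{2} \right) = e^{-m - 1 + 2\epsilon} \leq e^{-m - 2/3}. $$
Since $m^2 e^{-m}$ is decreasing for $m \geq 2$, and $m \geq 5/2$, we obtain
$$ m^2 \, \E u(Z) \leq \max \left( \frac{25}{12} e^{-13/6}, \; \frac{1}{3} e^{-2/3} \right) < 0.24. $$
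This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Lemma \ref{lem:mass}} \label{sec:masspf}

\begin{proof}
Choose $\delta \in [-1/2,1/2]$ such that $\Z - \mu = \Z - n/2 + \delta$. The $n+1$ points $k - n/2 + \delta$ with $0 \leq k \leq n$ have modulus at most $(n+1)/2$. All other points of $\Z - \mu$ have modulus at least $(n+1)/2$. Since $\Phi(x)$ increases with $|x|$, equation \eqref{eq:Phibin} shows that the sum in the lemma is at most
$$ \sigma_n := 2^{-n} \sum_{k=0}^n \binom{n}{k + \delta}. $$
This expression is even in $\delta$ and equals $1$ at $\delta = 0$. So we fix $0 < \delta \leq 1/2$ and let $n$ vary. Pascal's rule holds for real lower arguments. Together with the reflection formula for $\Gamma$, it gives
\begin{align*}
2^{n+1} (\sigma_{n+1} - \sigma_n) & = \binom{n}{\delta - 1} + \binom{n}{n + 1 + \delta} \\
& = \frac{n! \sin \pi \delta}{\pi} \left( \prod_{j=1}^{n+1} \frac{1}{j - \delta} - \prod_{j=1}^{n+1} \frac{1}{j + \delta} \right) > 0.
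\end{align*}
Thus $\sigma_n$ is increasing in $n$. The function $z \mapsto \binom{n}{z}$ is positive, log-concave and symmetric about $n/2$ on $(-1,n+1)$, so its total variation there is at most $2\binom{n}{n/2}$. Hence
$$ |\sigma_n - 1| \leq 2^{-n} \sum_{k=0}^n \left| \binom{n}{k+\delta} - \binom{n}{k} \right| \leq 2^{1-n} \binom{n}{n/2} \to 0. $$
The sequence $\sigma_n$ therefore increases to $1$, and $\sigma_n \leq 1$ for every $n$.
\end{proof}

\end{document}
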